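\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\core}{Core}
\DeclareMathOperator{\Ee}{E}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\psl}{PSL}
\newcommand{\V}{\mathcal V}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Random generation and subgroups of coprime index]{Sharp bounds on the random generation of a finite group in terms of its Sylow subgroups and their overgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, for every $k$, the least possible probability that $k$ random elements generate a finite group of even order whose Sylow subgroups need prescribed numbers of generators. We then replace the Sylow subgroups by arbitrary subgroups $G_p$ of index prime to $p$. If $d$ random elements generate each $G_p$ with probability at least $1/\mathrm e$, then $d+2$ random elements generate $G$ with probability at least $1/\mathrm e$, and this is best possible. If the expected number of random elements needed to generate each $G_p$ is at most $d$, then for $G$ it is less than $d+2.94$.
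\end{abstract}
\maketitle

\section{Introduction}

A theorem of Guralnick \cite{rg} and Lucchini \cite{al} says that a finite group with $d$-generated Sylow subgroups is $(d+1)$-generated. This paper is concerned with its probabilistic counterparts.

For a finite group $G$, let $P_G(k)$ be the probability that $k$ independent, uniformly distributed elements generate $G$. This is the distribution function of the number $\tau_G$ of random elements drawn until $G$ is generated, and the expectation of $\tau_G$ is
\begin{equation}\label{exp}
e(G)=\sum_{k\geq 0}(1-P_G(k)).
\end{equation}
When the Sylow subgroups of $G$ are $d$-generated, Lucchini \cite{alex} proved that $e(G)\leq d+\eta$ with $\eta\sim 2.875065$. Lucchini and Moscatiello \cite{lm} later replaced $\eta$ by the best possible constant $\kappa\sim 2.752395$. We go further in two directions. We obtain the optimal bound for the whole distribution of $\tau_G$, with each prime treated separately, and we allow arbitrary overgroups of the Sylow subgroups.

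Throughout, for each prime $p$ dividing $|G|$, we let $G_p$ be \emph{any} subgroup of $G$ of index prime to $p$.

\begin{thm}\label{one}
Let $G$ be a finite group and let $Q$ be a Sylow $2$-subgroup of $G$. For every $k\geq 1$,
$$P_G(k)\geq P_Q(k)\prod_{p\neq 2}P_{G_p}(k-1).$$
\end{thm}

Taking Sylow subgroups for the $G_p$ and using the Burnside basis theorem, we get the following.

\begin{cor}\label{sylow}
If, for each prime $p$, the Sylow $p$-subgroups of the finite group $G$ are $d_p$-generated, then for every $k\geq 1$
$$P_G(k)\geq \prod_{i=0}^{d_2-1}\left(1-\frac{2^i}{2^k}\right)\prod_{p\neq 2}\prod_{i=1}^{d_p}\left(1-\frac{p^i}{p^k}\right).$$
\end{cor}

Suppose that $d_2\geq 1$ and let $H=((\prod_{p\neq 2}C_p^{d_p})\rtimes C_2)\times C_2^{d_2-1}$, with $C_2$ acting by inversion. By Gasch\"utz's formula \cite{g2}, $H$ attains the bound for all $k$ at once. So $\tau_H$ stochastically dominates $\tau_G$, and $H$ maximizes $e(G)$ and all the higher moments of $\tau_G$. For soluble groups Corollary \ref{sylow} is contained in \cite{lm}; for insoluble groups that paper bounds only the expectation. If $d_p\leq d$ for all $p$, we obtain
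$$P_G(d+j)\geq \frac{1}{1-2^{-j}}\prod_{n\geq j}\zeta(n)^{-1}\quad\text{for every } j\geq 2.$$
Each of these constants is best possible, and substituting them in (\ref{exp}) gives back $e(G)\leq d+\kappa$.

Kov\'acs and Sim \cite{ks} showed that a soluble group $G$ is $(d+1)$-generated as soon as all the $G_p$ are $d$-generated. For arbitrary finite groups Lucchini \cite{cop} obtained $d+2$, and Sater \cite{sat} has recently obtained $d+1$. The probabilistic question was considered by Lucchini and Moscatiello \cite{lmks} in terms of Pak's invariant $\V(G)$, the least $k$ with $P_G(k)\geq 1/\mathrm e$ (see \cite{pak}). They proved that if $G$ is soluble and $\V(G_p)\leq d$ for all $p$, then $\V(G)\leq d+7$. Our main result removes the solubility hypothesis and gives the optimal constant.

\begin{thm}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $\V(G_p)\leq d$ for every $p$, then $\V(G)\leq d+2$.
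\item If $d$ is a real number and $e(G_p)\leq d$ for every $p$, then $e(G)<d+2.94$.
\end{enumerate}
\end{thm}

To see that (1) is sharp for every positive integer $d$, take a finite set $\pi$ of odd primes and let $G=(\prod_{p\in\pi}C_p^d)\rtimes C_2$, with $C_2$ acting by inversion. Its Sylow subgroups satisfy $\V(G_p)\leq d$. On the other hand $P_G(d+1)\leq\prod_{p\in\pi}(1-1/p)$, and this can be made arbitrarily small, using only large primes if we wish. For $d=2$ such a choice makes $\max_p e(G_p)$ tend to $2$, while $e(G)\geq 4+\frac18-P_G(3)$. Hence $3$ is the least integer that can serve as the constant in (2). The best real constant lies between $2.125$ and $2.94$; we do not determine it.

Passing to finite quotients, one extends these results to profinite groups, with $G_p$ a closed subgroup containing a Sylow $p$-subgroup. For example, a profinite group with $d$-generated Sylow subgroups satisfies $P_G(d+2)\geq\frac43\prod_{n\geq2}\zeta(n)^{-1}\sim 0.581$. This is the sharp form of the inequality $P_G(d+2)>0$ of \cite{alex}.

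The proofs compare $G$ with a suitable $G_p$, one chief factor at a time. They depend on the classification of the finite simple groups, in particular through a recent estimate of Harper and Quick \cite{hq}.

\section{Preliminary results}\label{prel}

We write $d(H)$ for the least number of generators of a finite group $H$. If $N\unlhd H$, then $c(H,N)$ is the number of complements of $N$ in $H$, and for $j\geq d(H/N)$ we set
$$f_{H,N}(j)=1-P_H(j)/P_{H/N}(j).$$
Fix $h_1,\dots,h_j$ generating $H$ modulo $N$, and choose $x_1,\dots,x_j\in N$ at random. By \cite{g1}, $f_{H,N}(j)$ is the probability that $h_1x_1,\dots,h_jx_j$ do not generate $H$. A given supplement $Z$ of $N$ contains these elements with probability $|H:Z|^{-j}$, and at most one complement contains them. Therefore
\begin{equation}\label{basic}
c(H,N)|N|^{-j}\leq f_{H,N}(j)\leq\sum_M|H:M|^{-j},
\end{equation}
where $M$ runs over the maximal subgroups not containing $N$. Both inequalities are equalities if $N$ is an abelian minimal normal subgroup.

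The first lemma is the usual restriction argument in cohomology.

\begin{lemma}\label{ab}
Let $N$ be a minimal normal $p$-subgroup of $G$ and let $K\leq G$ have index prime to $p$. Then $N\leq K$ and $c(G,N)\leq c(K,N)\,|C_N(K):C_N(G)|$.
\end{lemma}
\begin{proof}
We may assume that $N$ is complemented. Then $c(G,N)=|\der(G/N,N)|$ and $c(K,N)=|\der(K/N,N)|$. Restriction from $H^1(G/N,N)$ to $H^1(K/N,N)$ is injective. So a derivation vanishing on $K/N$ is inner, induced by an element of $C_N(K)$, and there are $|C_N(K):C_N(G)|$ of these.
\end{proof}

\begin{lemma}\label{moment}
Let $K$ act on a set $\Omega$ of size $\nu>1$, and let $F\unlhd K$ be transitive. Suppose that the orbits of $F_\omega$ on $\Omega\setminus\{\omega\}$ have length at least $r\geq2$. Then, for $j\geq d(K/F)$,
$$f_{K,F}(j)\geq\psi_{\nu,r}(j):=\frac{\nu^{1-j}}{1+(\nu-1)r^{-j}}\geq \nu^{-j}.$$
Moreover $\psi_{\nu,r}(j-1)\geq2\psi_{\nu,r}(j)$ for every $j\geq1$.
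\end{lemma}
\begin{proof}
Let $Z$ count the points fixed by all of $h_1x_1,\dots,h_jx_j$. A given point is fixed with probability $\nu^{-j}$, and two given points with probability at most $(\nu r)^{-j}$. Thus $\Ee(Z)=\nu^{1-j}$ and $\Ee(Z^2)\leq\nu^{1-j}(1+(\nu-1)r^{-j})$. By the Cauchy--Schwarz inequality, $f_{K,F}(j)\geq P(Z>0)\geq \Ee(Z)^2/\Ee(Z^2)\geq\psi_{\nu,r}(j)$. Finally,
$$\frac{\psi_{\nu,r}(j-1)}{\psi_{\nu,r}(j)}=\frac{\nu(r^j+\nu-1)}{r^j+r(\nu-1)}$$
increases with $j$, and equals $1+(\nu-1)/r\geq2$ for $j=1$.
\end{proof}

The hypothesis on the orbits will be checked with a classical argument of Jordan.

\begin{lemma}\label{jordan}
Let $F$ be a normal subgroup of a primitive group $H\leq\perm(\Omega)$. If a prime $r$ divides $|F_\omega|$, then the orbits of $F_\omega$ on $\Omega\setminus\{\omega\}$ have length at least $r$.
\end{lemma}
\begin{proof}
If $\omega'\neq\omega$ lies in a shorter orbit, then $O^{r'}(F_\omega)$ fixes $\omega'$, so it equals $O^{r'}(F_{\omega'})$. This nontrivial intransitive subgroup is then normal in $\langle H_\omega,H_{\omega'}\rangle=H$, which is impossible.
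\end{proof}

For a nonabelian minimal normal subgroup $N=S_1\times\dots\times S_n$ of $G$, with $S_i\cong S$ simple, we use the following notation.
\begin{itemize}
\item $C=C_G(N)$ and $L=G/C$. We identify $N$ with the socle of $L$.
\item $X$ is the almost simple group induced on $S=S_1$ by $N_G(S_1)$.
\item $z_L(j)=\sum_M|L:M|^{-j}$, the sum being over the maximal subgroups of $L$ not containing $N$, and $m\geq5$ is the least index of such a subgroup.
\end{itemize}
We need three known estimates:
\begin{equation}\label{known}
z_L(2)<1,\qquad f_{L,N}(j)\leq\tfrac12\ \text{ for } j\geq d(L),\qquad |\out S|\leq|S|/30.
\end{equation}
The first is due to Harper and Quick \cite[Theorem 8 and Lemma 2.7]{hq}, the second to Detomi and Lucchini \cite{dl}, and the third is \cite[Lemma 2.2]{qu}.

We also recall the description of the maximal subgroups $M$ of $G$ containing neither $N$ nor $C$ (see \cite[Chapter 1]{be}). Here $G/\core_G(M)$ has two minimal normal subgroups, and $M$ is a complement of $N$. The intersection $M\cap(N\times C)$ is the graph of an epimorphism $\phi_M\colon C\to N$ with kernel $\core_G(M)$, and $M$ is the normalizer of this graph. The factor $C/\ker\phi_M$ is $G$-isomorphic to a unique factor $N'$ in a given chief series of $G/N$, and $C_G(N')=N\times\ker\phi_M$. One says that $N'$ and $N$ are \emph{connected}. Being equal or connected is an equivalence relation on the nonabelian factors of a chief series.

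Let $\gamma(N',N)$ be the number of subgroups $M$ giving rise to a connected factor $N'$. Then
\begin{equation}\label{gamma}
|N|\leq\gamma(N',N)\leq n|\out S||N|\leq\frac{|\out S|}{|S|}|N|^2.
\end{equation}
The lower bound counts the conjugates of $M$. For the upper bound, two maps $\phi_M$ with the same kernel differ by an automorphism of $N$ whose class in $\out S\wr\perm(n)$ centralizes $L/N$. Since $L/N$ permutes the $S_i$ transitively, there are at most $n|\out S|$ such classes. By (\ref{basic}),
\begin{equation}\label{upper}
f_{G,N}(j)\leq z_L(j)+\sum_{N'}\gamma(N',N)|N|^{-j}.
\end{equation}

In the next lemma a Sylow subgroup is used to tell connected factors apart, as in \cite{sat}.

\begin{lemma}\label{inherit}
Let $p$ divide $|S|$, and suppose that $N\leq K\leq G$ with $|G:K|$ prime to $p$. Then $c(K,N)\geq\sum\gamma(N',N)$, where $N'$ runs over the factors connected to $N$ that are covered by $K$.
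\end{lemma}
\begin{proof}
Each $M$ counted by the sum gives a complement $M\cap K$ of $N$ in $K$, and $\phi_M(K\cap C)=N$ because $K$ covers $N'$. Suppose that $M_1\cap K=M_2\cap K$. Then $\phi_{M_1}$ and $\phi_{M_2}$ agree on $K\cap C$. If their kernels were different, then $(\phi_{M_1},\phi_{M_2})$ would map $C$ onto $N\times N$ and $K\cap C$ into the diagonal. This is impossible, as $|C:K\cap C|$ is prime to $p$. So the two maps differ by an automorphism of $N$, which is the identity on $\phi_{M_1}(K\cap C)=N$. Hence $M_1=M_2$.
\end{proof}

\section{Proof of Theorem \ref{one}}

We may assume that the right-hand side is positive, and we use induction on $|G|$. Let $N$ be a minimal normal subgroup of $G$. The theorem holds for $G/N$ and the images of $Q$ and of the $G_p$; in particular $k\geq d(G/N)$. It is enough to prove that $f_{G,N}(k)\leq f_{Q,Q\cap N}(k)$, or that $f_{G,N}(k)\leq f_{G_p,G_p\cap N}(k-1)$ for some odd $p$. We may assume that $N\not\leq\frat G$.

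If $N$ is a $p$-group with $p$ odd, then Lemma \ref{ab} and (\ref{basic}) give
$$f_{G,N}(k)=\frac{c(G,N)}{|N|^k}\leq\frac{c(G_p,N)}{|N|^{k-1}}\leq f_{G_p,N}(k-1).$$

Otherwise $N$ is a complemented $2$-group or is nonabelian. In both cases $Q\cap N\not\leq\frat Q$, in the second by Tate's theorem \cite[IV.4.7]{hup}. So $r=d(Q)$ is larger than $r'=d(QN/N)$, and
$$f_{Q,Q\cap N}(k)=1-\prod_{i=r'}^{r-1}(1-2^{i-k})\geq2^{r-1-k}.$$
Note that $k\geq r$. We show that $f_{G,N}(k)\leq2^{r-1-k}$.

Let $N$ be a $2$-group. By Lemma \ref{ab}, $c(G,N)\leq|N|^{r'}|C_N(Q):C_N(G)|$. The last index is at most $|N|/2$ unless $Q$ centralizes $N$ and $|N|\geq4$, and in that case $r'\leq r-2$. So always $c(G,N)\leq|N|^r/2$, and $f_{G,N}(k)\leq|N|^{r-k}/2\leq2^{r-1-k}$.

Let $N$ be nonabelian and connected to $h$ chief factors of $G/N$. By \cite[Lemma 4]{alex}, a chief series of $G$ has at most $r-1$ nonabelian factors, so $k\geq r\geq h+2$. If $k=2$, then $h=0$ and $r=2$. Moreover $L$ is $2$-generated because $z_L(2)<1$, and $f_{G,N}(2)=f_{L,N}(2)\leq1/2$ by (\ref{known}). If $k\geq3$, then (\ref{known}), (\ref{gamma}) and (\ref{upper}) yield
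$$f_{G,N}(k)\leq5^{2-k}+h\cdot60^{2-k}\leq(h+1)2^{1-k}\leq2^{r-1-k}.$$
This completes the proof. \qed

\section{Supplements in almost simple groups}

Let $S$ be a nonabelian simple group and let $S\leq X\leq\aut S$. We use the following notation.
\begin{itemize}
\item $l(X)$ is the least index of a proper supplement of $S$ in $X$. The numbers $l(S)$ are listed in \cite{atlas} and \cite[Table 4]{gmps}.
\item $w(X)=\min\{l(X),|S|^{1/2}\}$. Since $l(S)^2<|S|$ (see \cite{bej}), we have $w(X)\geq l(S)$.
\item $p(S)=p$ if $S$ is of Lie type in odd characteristic $p$ and is not one of $\psl_2(p)$, $\psl_2(9)$, ${}^2G_2(3)'$. In all other cases $p(S)=2$.
\end{itemize}

\begin{lemma}\label{odd}
If $p=p(S)$ is odd, then $l(S)>p^2$ and $|\out S|\leq|S|/p^4$. Moreover every subgroup of $S$ of index at most $l(X)$ has order divisible by $p$.
\end{lemma}
\begin{proof}
The two inequalities can be read off from the values of $l(S)$, $|S|$ and $|\out S|$. Next, $S$ has an $\aut S$-invariant class of proper parabolic subgroups of index less than $2|S|_p$. If $S$ has twisted rank one or is $\psl_3(q)$ or $G_2(q)$, take the Borel subgroups; the largest ratio is $1456/729$, for $G_2(3)$. In the other cases there is an invariant class of index less than $|S|_p$. By the Frattini argument $l(X)<2|S|_p$, so a $p'$-subgroup of index at most $l(X)$ would have index exactly $|S|_p$. By Guralnick's list \cite{gpp} of the subgroups of prime power index, in odd defining characteristic this happens only for $\psl_2(5)$, $\psl_2(7)$, $\psl_2(11)$ and ${}^2G_2(3)'$. For these groups $p(S)=2$.
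\end{proof}

\begin{lemma}\label{supp}
Let $p=p(S)$. Suppose that $Y\leq X$ contains a Sylow $p$-subgroup $U$ of $S$ but does not contain $S$, and set $F=O^{p'}(Y\cap S)$. Then $F$ has a proper supplement in $Y$ of index $\nu\leq w(X)$. If $p$ is odd and $F\neq U$, we can choose it with $\nu\leq\sqrt2\,w(X)/p$.
\end{lemma}
\begin{proof}
We have $Y=FN_Y(U)$. Hence, if $X$ acts on a set $\Omega$ and $N_X(U)$ stabilizes a nontrivial $U$-orbit, then $Y$ stabilizes the $F$-orbit containing it. A point stabilizer is then a proper supplement of index at most $|\Omega|$. We distinguish five cases; in the first four $p=2$.

\smallskip
\noindent a) $S=\alt(n)$ with $n\neq6$. In the natural action $U$ has an orbit of length greater than $n/2$, and $N_X(U)$ must stabilize it. So we can take $\nu\leq n=l(S)$.

\smallskip
\noindent b) $S=\psl_2(q)$ with $q\geq7$ prime. Here $F$ is not cyclic, and by Dickson's theorem $Y$ is dihedral, $\alt(4)$, $\perm(4)$ or $\alt(5)$. In the first case take a cyclic subgroup of index $2$. In the others take a point stabilizer, of index at most $5$.

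\smallskip
\noindent c) $S$ is $\alt(6)$, ${}^2F_4(2)'$, or a sporadic group other than $J_1$, $J_2$, $J_3$, $Suz$, $HN$, $O'N$. Then $N_S(U)=U$ by \cite{kon} and $X/S$ is a $2$-group, so $T=N_X(U)$ is a Sylow $2$-subgroup of $X$. Let $X$ act on the set $\Omega$ of cosets of a supplement of index $l(X)$. By \cite{atlas}, $l(X)=w(X)$; moreover, if $X\neq S$, then $l(X)$ is even or equals $275$ or $1755$. We need a nontrivial $T$-invariant $U$-orbit, and if $X=S$ any nontrivial orbit will do. If $l(X)$ is even, choose $\omega$ such that $T_\omega$ is a Sylow $2$-subgroup of $X_\omega$. Then $T=UT_\omega$, and we take the orbit of $\omega$. In the remaining cases $l(X)\equiv3\pmod4$, and $U$ fixes exactly one point because $N_S(U)=U$. So the number of $U$-orbits of length $2$ is odd, and $T$ stabilizes one of them.

\smallskip
\noindent d) $S$ is $J_1$, $J_2$, $J_3$, $Suz$, $HN$ or $O'N$. By \cite{atlas}, the odd part of the order of a proper subgroup of odd index is at most $21$, $15$, $15$, $405$, $225$, $315$ respectively. This is less than $l(S)$, so we can take $N_Y(U)$ unless $F=U$.

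Suppose that $F=U$. Then $|Y/U|$ divides $21$ or $6$ (see \cite{kon}), so the chief factors of $Y$ below $U$ have order at most $8$. It therefore suffices to show that $U\not\leq\frat Y$. Let $A$ be a complement of $U$ in $Y\cap S$, so that $Y=UN_Y(A)$. If $U\leq\frat Y$, then $A$ is a normal $2$-complement of $Y$, and so $U\leq\frat T$ for a Sylow $2$-subgroup $T$ of $Y$. This contradicts Tate's theorem applied to $S\unlhd ST$.

\smallskip
\noindent e) $S$ is any other simple group, hence of Lie type over $\mathbb F_q$ in characteristic $p$. By Tits's lemma \cite[Theorem 2.6.7]{gls}, $F=O^{p'}(R_J)$, where $R_J$ is the parabolic subgroup containing $N_S(U)$ attached to a proper set $J$ of nodes of the diagram. The group $N_Y(U)$ acts on the diagram and preserves $J$.

If $J=\emptyset$, then $F=U$ and $Y=U\rtimes A$, where $A$ is the normalizer in $Y$ of an opposite Borel subgroup. In the underlying root system, choose an orbit of at most two simple roots under the symmetries of the diagram. The elements of $U$ with trivial coordinates at these roots form a proper $A$-invariant subgroup $U^*$, and $U^*A$ is a supplement of $F$. Its index is $q$ if $S=\psl_2(q)$ and at most $q^2$ otherwise, so it is at most $l(S)$.

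If $J\neq\emptyset$, let $I$ be an orbit of $N_Y(U)$ on $J$. Then $N_Y(R_{J\setminus I})$ is a proper supplement of $F$ of index $\nu=|R_J:R_{J\setminus I}|$. We choose $I$ so that $\nu$ is least, and obtain the bounds in the table below. A star means that $Y$ acts nontrivially on the diagram of $\psl_n(q)$, which forces $n\geq4$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c}
S&\nu\text{ is at most}&w(X)\text{ is at least}\\ \hline
\psl_n(q),\ n\geq3,\text{ no star}&(q^{n-1}-1)/(q-1)&(q^n-1)/(q-1)\\
\psl_4(q)^*&(q+1)^2&(q+1)(q^2+1)\\
\psl_n(q)^*,\ n\geq5&q^{2n-5}&q^{2n-4}\\
\mathrm{PSU}_n(q),\ n\geq4&2q^{2n-6}&q^{2n-4}\\
\mathrm{PSp}_{2n}(q),\ \Omega_{2n+1}(q),\ n\geq2&(q^{2n-2}-1)/(q-1)&(q-1)q^{2n-2}\\
\mathrm{P}\Omega^\pm_{2n}(q),\ n\geq4&3q^{2n-4}&q^{2n-2}\\
G_2(q)&q+1&q^3\\
{}^3D_4(q),\ {}^2F_4(q)&q^3+1&q^9\\
F_4(q)&q^6&q^{15}\\
E_6(q),\ {}^2E_6(q)&q^{11}&q^{16}\\
E_7(q)&q^{18}&q^{27}\\
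E_8(q)&q^{29}&q^{57}
\end{array}
$$
Every row gives the required inequalities, so it remains to justify the entries.

For the classical groups, the second column is obtained from the orbit $I$ of the first node of $J$. If this node is fixed, the index counts the points, or the singular points, in the natural module of a factor of the Levi subgroup. If it is not fixed, the index is $(q+1)^2$ or $(q+1)^3$ in type $D$. In type $A$ it is then $(q^a-1)^2/(q-1)^2$ with $a\leq n/2$, or $(q^a-1)(q^{a-1}-1)/(q-1)^2$ with $a\leq n-2$. For $G_2$, ${}^3D_4$ and ${}^2F_4$ the set $J$ is a single node. For $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ one runs through the subdiagrams; the dominant ones are $B_3$ or $C_3$, $D_5$ or $A_5$, ${}^2A_5$, $E_6$ and $E_7$ respectively.

The third column is a lower bound for $l(S)$, except in the third row. In that row $|S|>q^{n^2-3}$, so $|S|^{1/2}\geq q^{2n-4}$. Let $M$ be a maximal subgroup of $X$ not containing $S$. If $M\cap S$ fixes a proper subspace of dimension $a>0$, then it also fixes one of dimension $n-a$, because $M$ contains a duality. Hence $|X:M|\geq q^{a(n-a)}\geq q^{2n-4}$ if $2\leq a\leq n-2$, and $|X:M|\geq q^{2n-3}$ otherwise. If $M\cap S$ is irreducible, then by \cite[Theorem 4.1]{lie} either $|M|<q^{3n}$ or $M$ is a geometric subgroup. In the latter case $|M\cap S|\leq q^{n(n+1)/2+1}$ (see \cite[Chapter 4]{kl}). Both alternatives give $|X:M|\geq q^{2n-4}$ for $n\geq5$.
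\end{proof}

\section{Proof of the main result}

Set $\rho_2=3/8$, and $\rho_p=2/p^2$ for odd $p$. We return to the notation of Section \ref{prel}.

\begin{lemma}\label{cost}
Let $N\cong S^n$ be a nonabelian minimal normal subgroup of $G$, let $p=p(S)$, and let $K\leq G$ have index prime to $p$. There is a function $y(j)$, defined for integers $j\geq 0$, with the following properties.
\begin{enumerate}
\item $y(j)\leq f_{K,K\cap N}(j)$ for $j\geq d(K)$, and $y(j-1)\geq2y(j)$ for $j\geq1$.
\item If $k\geq2$, then $z_L(k+2)\leq\rho_p\,y(k)$, and $z_L(k+s)\leq p^{-s}y(k)$ for $s\geq3$.
\item $y(j)\geq c(K,N)|N|^{-j}$ if $N\leq K$, and $y(j)\geq|N|^{-j/2}$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with two remarks. First, let $H\leq G$, let $Y$ be the group induced on $S_1$ by $N_H(S_1)$, and let $F_1\leq H\cap S_1$ be normal in $Y$. If $F_1$ has a proper supplement of index $\nu_1$ in $Y$, then $F=\langle F_1^H\rangle$ has a proper supplement of index at most $\nu_1^n$ in $H$. Indeed, let $\Delta$ be the coset space of the given supplement, viewed as an $N_H(S_1)$-set. The coinduced $H$-set is a product of $|H:N_H(S_1)|$ copies of $\Delta$, and $F$ acts on it coordinatewise and transitively. In particular $m\leq l(X)^n<|N|$.

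Second, let $M$ be a supplement of $N$ in $L$ of index $m$, and let $R$ be the projection of $M\cap N$ to $S_1$. Since $M$ permutes the $S_i$ transitively and $M\cap N\neq1$, we have $R\neq1$ and $m\geq|S:R|^n$. If $R\neq S$, then $N_X(R)$ is a proper supplement of $S$ in $X$, so $|S:R|\geq l(X)$. If $R=S$, then $M\cap N$ is a product of at most $n/2$ diagonal copies of $S$. In both cases
$$m\geq w(X)^n.$$
Moreover $|S:R|\leq l(X)$. So, by Lemma \ref{odd}, if $p$ is odd then $p$ divides $|M\cap N|$ and $m>p^2$.

We now construct a function $y$ satisfying (1), (3) and, for $k\geq2$,
\begin{equation}\label{ratio}
\frac{m^{-k}}{y(k)}\leq\begin{cases}2/p^2&\text{if $p$ is odd,}\\ (m+3)/(4m)&\text{if $p=2$.}\end{cases}
\end{equation}

Suppose that $N\leq K$, and let $K$ act on the cosets of $M$. By Lemma \ref{jordan} applied to $L$, the hypothesis of Lemma \ref{moment} holds with $F=N$ and $r=p$. We take
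$$y(j)=\max\{\psi_{m,p}(j),\ c(K,N)|N|^{-j}\}.$$
Then $m^{-k}/y(k)\leq(1+(m-1)p^{-2})/m$, which gives (\ref{ratio}).

Suppose that $N\not\leq K$, say $S_1\not\leq K$, and let $Y$ be the group induced on $S_1$ by $N_K(S_1)$. The subgroup $K\cap S_1$ is normal in $Y$ and contains a Sylow $p$-subgroup of $S_1$. Hence $S\not\leq Y$, and $F_1=O^{p'}(Y\cap S)$ lies in $K\cap S_1$. By Lemma \ref{supp} and the first remark, $K$ has a maximal subgroup $Z$ not containing $F=\langle F_1^K\rangle$, of index
$$\nu\leq w(X)^n\leq\min\{m,|N|^{1/2}\}.$$
If $p$ is odd and $F$ is not a $p$-group, we may also assume that $\nu\leq\sqrt2\,m/p$. Since $f_{K,K\cap N}(j)\geq f_{K,F}(j)$, it suffices to bound the latter. Consider the action of $K$ on the cosets of $Z$.
\begin{itemize}
\item If $Z\unlhd K$, then $\nu=p$, because $F$ is generated by $p$-elements. Take $y(j)=p^{-j}$. Then $m^{-k}/y(k)\leq(p/m)^2$.
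\item If $Z$ is not normal and $F$ induces a regular group, then the image of $F$ has at least $\nu$ complements in $K/\core_K(Z)$. By (\ref{basic}) we can take $y(j)=\nu^{1-j}$. Then $m^{-k}/y(k)\leq1/m$.
\item If $F$ does not induce a regular group, then $F$ is not a $p$-group. By Lemmas \ref{moment} and \ref{jordan} we can take $y=\psi_{\nu,2}$. Then $m^{-k}/y(k)$ is at most $(\nu/m)^2$, and also at most $(1+(m-1)/4)/m$.
\end{itemize}
In each case (1), (3) and (\ref{ratio}) hold.

Finally, $z_L(k+s)\leq z_L(2)m^{2-s}m^{-k}$ and $z_L(2)<1$. If $m\geq6$, then $(m+3)/(4m)\leq3/8$. If $m=5$, then $L$ is $\alt(5)$ or $\perm(5)$, and $z_L(2)=7/15$. So (\ref{ratio}) gives $z_L(k+s)\leq\rho_pm^{2-s}y(k)$ for all $s\geq2$. Since $m\geq5$, and $m>p^2$ for odd $p$, this implies (2).
\end{proof}

Fix a chief series $G=H_0>H_1>\dots>H_t=1$ and put $N_i=H_{i-1}/H_i$. To each $i$ we attach a prime $p_i$ and three functions $a_i,b_i,y_i$. We write $K_i$ for the image of $G_{p_i}$ in $G/H_i$.
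\begin{itemize}
\item If $N_i$ is a $p$-group, then $p_i=p$, $a_i(j)=c(G/H_i,N_i)|N_i|^{-j}$, $b_i(j)=0$ and $y_i(j)=c(K_i,N_i)|N_i|^{-j}$.
\item If $N_i\cong S^n$ is nonabelian, then $p_i=p(S)$, the functions $a_i$ and $b_i$ are the two terms on the right of (\ref{upper}) for $N_i\unlhd G/H_i$, and $y_i$ is given by Lemma \ref{cost} with $K=K_i$.
\end{itemize}
Multiplying along the series, we get
\begin{equation}\label{prod}
P_G(j)\geq\prod_i\bigl(1-a_i(j)-b_i(j)\bigr),\qquad P_{G_p}(j)\leq\prod_{p_i=p}\bigl(1-y_i(j)\bigr).
\end{equation}
The first inequality holds when all its factors are positive, and the second when $j\geq d(G_p)$.

\begin{lemma}\label{sum}
Suppose that every $G_p$ is $k$-generated, and that for some $u\leq1.65$
$$u_p:=-\sum_{p_i=p}\log(1-y_i(k))\leq u\quad\text{for every } p.$$
Then
$$-\log P_G(k+2)\leq0.85u+0.15\quad\text{and}\quad\sum_{s\geq3}(1-P_G(k+s))\leq0.33u+0.11.$$
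\end{lemma}
\begin{proof}
Note that $\sum_{p_i=p}y_i(k)\leq u$. If some $N_i$ is nonabelian, then $G_2$ is not cyclic, so $k\geq2$.

We first estimate $B=\sum_ib_i(k+2)$. Consider a class of connected factors, all isomorphic to $N=S^n$. Put $p=p(S)$ and $\theta=|\out S|/|S|$. Suppose that $G_p$ covers $\delta_1$ of these factors and does not cover the other $\delta_2$. Let $\sigma_1$ and $\sigma_2$ be the corresponding sums of the $y_i(k)$. By Lemmas \ref{inherit} and \ref{cost}(3), the sum of $\gamma(N_{i'},N_i)$ over the pairs of covered factors is at most $\sigma_1|N|^k$. So these pairs contribute at most $|N|^{-2}\sigma_1\leq\theta\sigma_1$ to $B$. Also $\binom{\delta_1}2|N|\leq u|N|^k$ by (\ref{gamma}), and $\delta_2\leq\sigma_2|N|^{k/2}$ by Lemma \ref{cost}(3). Since $|N|\geq60$, it follows that
$$\delta_1\leq0.26|N|^{k/2},\qquad\delta_2\leq1.65|N|^{k/2}.$$
The number of remaining pairs is thus at most $\delta_2(\delta_1+\delta_2/2)\leq1.1\sigma_2|N|^k$. By (\ref{gamma}) they contribute at most $1.1\theta\sigma_2$ to $B$. Summing over the classes and using (\ref{known}) and Lemma \ref{odd}, we obtain
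$$B\leq1.1u\Bigl(\frac1{30}+\sum_{p\neq2}\frac1{p^4}\Bigr)\leq0.053u.$$

Next we claim that
\begin{equation}\label{ordinary}
a_i(k+2)\leq\rho_{p_i}y_i(k)\quad\text{and}\quad a_i(k+s)\leq p_i^{-s}y_i(k)\ \text{ for } s\geq3,
\end{equation}
unless $N_i$ is a complemented factor of prime order that is centralized by $K_i$ but not by $G$. In that case $p_i$ is odd, and we call $i$ \emph{exceptional}. For nonabelian $N_i$ the claim is Lemma \ref{cost}(2). For abelian $N_i$, Lemma \ref{ab} gives
$$a_i(k+s)\leq|C_{N_i}(K_i):C_{N_i}(G)|\,|N_i|^{-s}y_i(k).$$
When $s\geq2$, this is at most $p_i^{-s}y_i(k)$ if $|N_i|\geq p_i^2$ or if the two centralizers coincide. This proves the claim. It also shows that $a_i(k+s)\leq p_i^{1-s}y_i(k)$ for exceptional $i$.

If $i$ is exceptional and $p_i=p$, then $K_i\cong C_p\times K_i/N_i$. So $y_i(k)=p^{r-k}$, where $r<k$ is the rank of the largest elementary abelian $p$-quotient of $K_i/N_i$. This rank goes up by one on passing to $K_i$. Therefore, for fixed $p$, the exceptional values $y_i(k)$ are distinct terms of the sequence $p^{-1},p^{-2},\dots$

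Put $\lambda_p=-\sum_{r\geq1}\log(1-p^{-r})$. Then $\lambda_3<0.58$, $\lambda_5<0.275$ and $\lambda_p\leq1/(p-2)$ for odd $p$. Recall that $\sum_pp^{-2}<0.4523$, and that $-\log(1-\rho x)\leq-\rho\log(1-x)$ for $0\leq\rho\leq1$ and $0\leq x<1$. We deduce
$$-\sum_i\log(1-a_i(k+2))\leq u\sum_p\rho_p+\sum_{p\neq2}\Bigl(\frac1p-\rho_p\Bigr)\lambda_p\leq0.78u+0.15.$$
If $b_i\neq0$, then $a_i(k+2)+b_i(k+2)\leq1/25+B<0.13$. So including the terms $b_i(k+2)$ increases the left-hand side by at most $B/0.87\leq0.07u$. The first assertion now follows from (\ref{prod}).

For $s\geq3$ we use $1-P_G(k+s)\leq\sum_i(a_i(k+s)+b_i(k+s))$, which gives
\[
\sum_{s\geq3}(1-P_G(k+s))\leq\sum_p\frac u{p^2(p-1)}+\sum_{p\neq2}\frac1{p(p-1)^2}+\frac B{59}\leq0.33u+0.11.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G\neq1$.

(1) We have $P_{G_p}(d)\geq1/\mathrm e$ for every $p$. By (\ref{prod}), Lemma \ref{sum} applies with $k=d$ and $u=1$. It gives $P_G(d+2)\geq1/\mathrm e$.

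(2) Write $d=k+\epsilon$, with $k$ an integer and $-1/4\leq\epsilon<3/4$. Each $G_p$ is $k$-generated, since $d(G_p)\leq e(G_p)<k+1$. For $0\leq j\leq k$ we have $y_i(j)\geq2^{k-j}y_i(k)$. So (\ref{prod}) and Bernoulli's inequality give $P_{G_p}(j)\leq\exp(-2^{k-j}u_p)$, a bound that is trivial when $j<d(G_p)$. If $u_p>0$, then (\ref{exp}) implies
$$\epsilon\geq e(G_p)-k\geq\varphi(u_p),\quad\text{where }\ \varphi(x)=1-\sum_{r\geq0}\exp(-2^rx).$$
The function $\varphi$ is strictly increasing and concave, with $\varphi(0.45)>-1/4$ and $\varphi(1.65)>3/4$. Hence $u=0.75+1.2\epsilon$ satisfies $\varphi(u)\geq\epsilon$, and so $u_p\leq u\leq1.65$ for every $p$. Using (\ref{exp}), Lemma \ref{sum} and the inequality $1-\exp(-x)\leq0.1+0.6x$, we conclude
\begin{align*}
e(G)&\leq k+2+\bigl(0.1+0.6(0.85u+0.15)\bigr)+(0.33u+0.11)\\
&=k+2.3+0.84u=d+2.93+0.008\epsilon<d+2.94.\qedhere
\end{align*}
\end{proof}

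\end{document}
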